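\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\D}{{\cal D}}
\newcommand{\Hi}{{\cal H}}
\newcommand{\K}{{\cal K}}
\newcommand{\Min}{{\cal S}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\new}{\operatorname{new}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\head}[1]{\bigskip\bigskip\noindent{\large\bf #1}\par\medskip}
\newcommand{\num}[1]{\bigskip{\bf #1}}

\begin{document}

\title{\bf The entanglement spectrum of an arbitrary random tensor network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the limiting entanglement spectrum of a random tensor network
on an arbitrary finite graph, as the bond dimensions tend to infinity. The
links need not be maximally entangled, provided that their rescaled Schmidt
spectra converge without outliers. There may be any number of minimal cuts,
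crossing or sharing edges. The limit is the distribution of $X^{*}X$, where
$X$ is an explicit product of graph independent circular elements and link
variables.

We also prove that the convergence is strong: almost surely, no rescaled
Schmidt coefficient stays away from the spectrum of $X^{*}X$. In particular
the min-entropy, like the other R\'enyi entropies of positive order, is
determined up to an error $o(1)$.
\end{abstract}

\head{Introduction}

Random tensor networks were put forward by Hayden, Nezami, Qi, Thomas, Walter
and Yang \cite{HNQ} as a solvable model for the Ryu--Takayanagi formula. One
places an entangled pair (a ``link'') on every edge of a graph, projects onto
an independent random vector at every interior vertex, and considers the
reduced density matrix $\rho$ of a part of the boundary. The rank of $\rho$ is
at most the smallest total dimension $r$ of a cut. For maximally entangled
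links of large dimension, the entropy of $\rho$ is $\log r$ up to a bounded
error. The finer information is carried by the eigenvalues of $r\rho$, and
there are three basic questions about them:

(a) what is their limit distribution when the links are maximally entangled?

(b) how does it change when the links have non-trivial Schmidt spectra?

(c) do all the eigenvalues, and in particular the largest one, approach the
support of the limit distribution?

For (a), the limit exists by work of Hastings \cite{H}. Fitter, Loulidi and
Nechita \cite{FLN} and Hu and Nechita \cite{HN} showed that its moments count
the order-preserving maps from a poset, determined by the minimal cuts, into
the lattices of non-crossing partitions. Moments of this kind had appeared
earlier for random graph states \cite{CNZ}. The measure itself was identified
in \cite{FLN} when the poset is series-parallel: it is then built from
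Marchenko--Pastur laws by classical and free multiplicative convolutions. The
other posets were left open.

Question (b) was taken up by Cheng, Lancien, Penington, Walter and Witteveen
\cite{CLPWW}. In their regime of ``bounded spectral variation'' they found the
limit when there is one minimal cut, and when there are two which do not
intersect. We work in this regime, and do not consider their second one, where
the link spectra spread over many scales.

Less is known about (c), which cannot be decided from moments of fixed order.
Matrix chaos inequalities \cite{BLNH} give the size of the largest eigenvalue
up to logarithmic factors. Suppose that the network is a circuit of square
Gaussian matrices, each acting on some legs of a tensor product, with
maximally entangled links. Then (c) follows from the strong convergence of
tensor GUE models, proved by Chen, Garza-Vargas and van Handel \cite{CGH},
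which extends the theorem of Haagerup and Thorbj{\o}rnsen \cite{HT}. In a
general network, however, the region between two consecutive minimal cuts is
itself a network, and its matrix is neither Gaussian nor unitarily invariant.
To our knowledge, even the convergence of the largest eigenvalue was not known
in general.

In this paper we answer the three questions for every graph. The minimal cuts
divide the graph into regions, which we call cells. To a cell $C$ we attach a
circular element $c_{C}$. To an edge $e$ which lies on a minimal cut we attach
a positive variable $Y_{e}$, which records the spectrum of its link. These
variables are graph independent, a notion which mixes classical and free
independence. We form the product
\[
(I) \hspace{2cm} X \ = \ \prod^{\longleftarrow}
\bigl\{ \, c_{C}, \ Y_{e} \, \bigr\} ,
\]
in the order in which a maximal flow passes through the cells and edges. If
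$\lambda_{1} \geq \cdots \geq \lambda_{r}$ are the largest eigenvalues of
$\rho$, then our main result (Theorem 2.7) says that almost surely
\[
(II) \hspace{1cm}
\frac{1}{r} \sum_{i=1}^{r} \delta_{r\lambda_{i}} \ \rightarrow \
\mbox{distribution of } X^{*}X, \qquad
\{ r\lambda_{1}, \ldots , r\lambda_{r} \} \ \rightarrow \ \spec (X^{*}X).
\]

Section 1 collects the background on cuts and on graph independence. The
theorem is stated in Section 2, and Section 3 draws its consequences for
entropies. In Section 4 we write $X$ in terms of creation operators indexed by
pairs of neighbouring minimal cuts, and show that a few relations between
these operators control the spectrum. In Section 5 we find the same relations
on a Hilbert space spanned by arbitrary, not necessarily planar, diagrams. In
Section 6 we turn Wick's formula into a transfer operator on that space. Its
leading part is the operator of Section 5, and the remainder is small in norm,
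which gives access to moments of growing order. The proof of $(II)$ is
completed in Section 7.

Several ingredients have a history. Matrix models for graph independence on
tensor legs are due to Charlesworth and Collins \cite{CC}. Creation operators
over an algebra of diagonal matrices were used for Gaussian matrices by
Shlyakhtenko \cite{Sh}. Our relations are a variant of Nica's covariance
relations \cite{N} for right-angled Artin monoids \cite{CL}. Hilbert spaces
spanned by unfinished Wick pairings occur in Gu\c{t}\u{a} and Maassen
\cite{GM}, and centered tensor diagrams are used as a basis by Kunisky, Moore
and Wein \cite{KMW}.

\head{1. Basic concepts: minimal cuts and graph independence}

\num{1.1 Networks and cuts.} A {\em network} is a finite connected graph
without loops, where multiple edges are allowed. Its vertex set is
$V \cup \{ s,t \}$, its edge set is $E$, and every edge has a weight
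$w_{e} > 0$. A {\em cut} is a set $S$ of vertices with $s \in S$ and
$t \notin S$. We write $\partial S$ for the set of edges with exactly one end
in $S$, and $w( \partial S)$ for their total weight. The two extreme cuts are
$S_{s} := \{ s \}$ and $S_{t} := V \cup \{ s \}$. We put
\[
F := \min_{S} w( \partial S), \qquad
\Min := \{ S \ | \ w( \partial S) = F \} ,
\]
and call the members of $\Min$ {\em minimal cuts}.

Two vertices are in the same {\em class} if no minimal cut separates them. The
classes which contain neither $s$ nor $t$ are the {\em cells}. An edge is
{\em critical} if its ends are in different classes, that is, if it belongs to
$\partial S$ for some $S \in \Min$.

By the max-flow min-cut theorem there is a flow of value $F$ from $s$ to $t$
which carries at most $w_{e}$ through each edge $e$. We fix one. For
$S \in \Min$, it saturates every edge of $\partial S$ in the direction leaving
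$S$. Thus a critical edge has an orientation, from its {\em tail} to its
{\em head}, and it points out of every minimal cut which it crosses. The next
lemma is a form of the description of minimal cuts by Picard and Queyranne
\cite{PQ}.

\num{1.2 Lemma.} A cut is minimal if and only if it is a union of classes and
no critical edge points into it. The critical edges form no oriented cycle on
the set of classes. None of them enters the class of $s$ or leaves the class
of $t$.

\num{Proof.} The two conditions are necessary, by 1.1. If they hold for $S$,
then the flow saturates all of $\partial S$ outwards, so $w( \partial S) = F$.
A minimal cut which contains one class of an oriented cycle contains all of
them, so these classes could not be distinct. Finally, for every critical edge
some minimal cut contains the tail and not the head, and this gives the last
assertion. {\bf QED}

\medskip

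The oriented paths therefore define a partial order on the set $P$ of cells.
The class of $s$ is the smallest minimal cut $S_{-}$, and the complement of
the class of $t$ is the largest one, $S_{+}$. The minimal cuts are the unions
of $S_{-}$ with the down-sets of $P$.

\num{1.3 Steps.} A {\em step} is an ordered pair $\alpha = (S,S')$ of minimal
cuts which differ by one cell $C_{\alpha}$. It goes {\em up} if
$S \subset S'$, and {\em down} otherwise. We put
$\new ( \alpha ) := \partial S' \setminus \partial S$. This is the set of
edges leaving $C_{\alpha}$ if $\alpha$ goes up, and the set of edges entering
$C_{\alpha}$ if $\alpha$ goes down. The edges of
$\partial S \cap \partial S'$ do not touch $C_{\alpha}$.

Let $\alpha = (S_{1},S)$ and $\beta = (S_{2},S)$ be different steps with the
same end. Then $C_{\alpha} \neq C_{\beta}$, and there are two possibilities.

(i) An edge $e$ joins $C_{\alpha}$ and $C_{\beta}$. Two maximal elements of a
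down-set are incomparable, and so are two minimal elements of its complement.
Hence one step goes up, the other goes down, and
$e \in \new ( \alpha ) \cap \new ( \beta )$. We say that the steps
{\em collide}.

(ii) No edge joins the two cells. Then $\new ( \alpha )$ and $\new ( \beta )$
are disjoint, and
$S_{0} := S \, \triangle \, C_{\alpha} \, \triangle \, C_{\beta}$ is a minimal
cut by Lemma 1.2. We put $\alpha ' := (S_{0},S_{2})$ and
$\beta ' := (S_{0},S_{1})$. These steps have the same cells and directions as
$\alpha$ and $\beta$, respectively.

Consider now any two cuts $S,S'$, one of which contains the other. The pair
$(S,S')$ is {\em anchored} if every connected component of the subgraph
induced on $S \triangle S'$ touches an edge of $\partial S'$.

\num{1.4 Lemma.} Every step is anchored. So are $(S,S_{s})$ and $(S,S_{t})$,
for every $S \in \Min$.

\num{Proof.} Let $W$ be a component of a cell. The edges with exactly one end
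in $W$ are critical, and there is at least one because the network is
connected. By conservation of the flow, some of them enter $W$ and some leave
it. This proves the first assertion. If a component $W$ of
$S \setminus \{ s \}$ were not adjacent to $s$, then $S \setminus W$ would be
a cut of smaller weight than $S$. The argument for $(S,S_{t})$ is symmetric.
{\bf QED}

\num{1.5 Graph independence.} Let $\Lambda$ be a finite set, in which some
pairs of distinct elements are declared to be {\em linked}. For
$\lambda \in \Lambda$ let $M_{\lambda}$ be a von Neumann algebra with a
faithful normal tracial state, acting on its $L^{2}$-space $\Hi_{\lambda}$
with cyclic vector $\Omega_{\lambda}$.

The graph product construction of Caspers and Fima \cite{CF} provides a
Hilbert space $\Hi$, a unit vector $\Omega$, and unital representations on
$\Hi$ of the algebras $B( \Hi_{\lambda} )$. We suppress these representations
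from the notation. Let $q_{\lambda} \in B( \Hi_{\lambda} )$ be the projection
onto $\Omega_{\lambda}^{\perp}$. We will use the following properties.

(G1) $B( \Hi_{\lambda} )$ and $B( \Hi_{\lambda '} )$ commute if
$\lambda \neq \lambda '$ are not linked.

(G2) $q_{\lambda} \Omega = 0$, and $q_{\lambda} q_{\lambda '} = 0$ if
$\lambda , \lambda '$ are linked.

(G3) $\tau := \langle \Omega , \, \cdot \, \Omega \rangle$ is a faithful trace
on the von Neumann algebra generated by the $M_{\lambda}$.

\noindent
(The space $\Hi$ is a direct sum indexed by reduced words, in which letters
that are not linked may be interchanged. The range of $q_{\lambda}$
corresponds to the words which can begin with $\lambda$, and this explains
(G2).)

Elements taken from the different $M_{\lambda}$ are said to be {\em graph
independent}. This is the $\Lambda$-freeness of M{\l}otkowski \cite{M}, also
called $\varepsilon$-independence \cite{SW}. The joint moments of such
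elements are determined by their individual $*$-distributions.

Recall also from \cite{VDN} that if $a,b$ are the two creation operators on
the full Fock space over ${\mathbb C}^{2}$, then $c = a + b^{*}$ is a circular
element of variance 1. The Fock space, with its vacuum vector, is the
$L^{2}$-space of the von Neumann algebra generated by $c$.

\head{2. Random tensor networks and their limit operators}

\num{2.1 Notations.} We fix a network, and let an integer parameter $N$ tend
to infinity. Each edge has a dimension $D_{e}$ and a function
$y_{e} : \{ 1, \ldots , D_{e} \} \rightarrow [0, \infty )$, both depending on
$N$. We also view $y_{e}$ as a diagonal matrix. The link on $e$ is the vector
$D_{e}^{-1/2} \sum_{i} y_{e}(i) \, |ii \rangle$; it is maximally entangled
when $y_{e} \equiv 1$. We assume that for every $e$:

(H1) $D_{e}/N^{w_{e}} \rightarrow 1$.

(H2) $D_{e}^{-1} \sum_{i} \delta_{y_{e}(i)}$ converges weakly to a compactly
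supported measure $\nu_{e}$ with $\int y^{2} d\nu_{e}(y) = 1$, and
$\max_{i} \operatorname{dist} ( y_{e}(i), \supp \nu_{e} ) \rightarrow 0$.

\noindent
Other positive limits in (H1) can be reduced to this case, by replacing $N$
with a multiple of $N$ and padding the links with zeros.

\num{2.2 Definition.} For a vertex $v$ let $E_{v}$ be the set of edges at $v$.
For $v \in V$ let $g_{v}$ be a tensor with one index
$i_{e} \in \{ 1, \ldots , D_{e} \}$ for each $e \in E_{v}$. All the entries of
all these tensors are independent standard complex Gaussians. The {\em matrix
of the network} is
\begin{equation}
T(i',i'') \ := \ \Bigl( \frac{N^{F}}{\prod_{e} D_{e}} \Bigr)^{1/2}
\sum_{i} \ \prod_{e \in E} y_{e}(i_{e}) \prod_{v \in V} g_{v}( i|E_{v} ),
\tag{2.1}
\end{equation}
where the sum is over all $i = (i_{e})_{e \in E}$ with $i|E_{t} = i'$ and
$i|E_{s} = i''$. We put
\[
\rho \ := \ \frac{TT^{*}}{\Tr (TT^{*})}, \qquad
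r \ := \ \min_{S} \prod_{e \in \partial S} D_{e} .
\]

This is the reduced density matrix studied in \cite{HNQ}, \cite{CLPWW},
\cite{FLN}. The chosen part of the boundary has been merged into $t$, and the
rest of the boundary into $s$. Normalizing the $g_{v}$ to Haar distributed
unit vectors does not change $\rho$. Since $T$ factors through every cut, its
rank is at most $r$. By (H1), $r/N^{F} \rightarrow 1$.

\num{2.3 Remark.} For a permutation $\gamma$ of $\{ 1, \ldots , n \}$ let
$\Tr_{\gamma}(A)$ be the product of $\Tr (A^{l})$ over the cycles of $\gamma$,
where $l$ is the length of the cycle. Pair the $n$ copies of $g_{v}$ with the
$n$ copies of $\overline{g_{v}}$ by a permutation $\sigma_{v}$. The index on
an edge $uv$ must then be constant along the cycles of
$\sigma_{u}^{-1} \sigma_{v}$. So Wick's formula gives the well-known identity
(cf.\ \cite{CLPWW})
\begin{equation}
\Ex \Tr_{\gamma} (T^{*}T) \ = \
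\Bigl( \frac{N^{F}}{\prod_{e} D_{e}} \Bigr)^{n}
\sum_{( \sigma_{v} )_{v \in V}} \ \prod_{e = uv}
\Tr_{\sigma_{u}^{-1} \sigma_{v}} ( y_{e}^{2} ),
\qquad \sigma_{s} := \gamma , \ \ \sigma_{t} := {\rm id} .
\tag{2.2}
\end{equation}
It is valid for arbitrary real functions $y_{e}$.

\num{2.4 Definition.} Let $\Lambda$ consist of the cells and the critical
edges. A cell is linked to the critical edges which touch it, and to the other
cells which are joined to it by an edge. There are no other linked pairs. We
apply the construction of 1.5 to the following algebras:

-- for a cell $C$, the algebra of a circular element
$c_{C} = a_{C} + b_{C}^{*}$;

-- for a critical edge $e$, the algebra $L^{\infty}( \nu_{e} )$, whose
coordinate function is denoted by $Y_{e}$.

We give $\Lambda$ the partial order generated by placing every edge above the
cell of its tail and below the cell of its head, whenever these classes are
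cells. The {\em limit operator} $X$ is the product of all the $c_{C}$ and
$Y_{e}$, written from right to left along a linear extension of this order.
Incomparable elements are not linked, so by (G1) the choice of the extension
does not matter.

We denote by $\mu$ the distribution of $X^{*}X$ under $\tau$, and put
$\Sigma := \supp \mu$. By (G3), $\Sigma = \spec (X^{*}X)$.

\num{2.5 Example.} If there is only one minimal cut $S$, then $X$ is the
product of the classically independent variables $Y_{e}$, $e \in \partial S$.
Suppose next that there are exactly two minimal cuts, with no common edge.
Then $X = Y''cY'$, where $Y'$ and $Y''$ are the products along the two cuts,
and $c$ is free from $\{ Y',Y'' \}$. In this case $\mu$ is the free
multiplicative convolution of the Marchenko--Pastur law with the laws of
$(Y')^{2}$ and $(Y'')^{2}$. These are the two limits found in \cite{CLPWW}.

\num{2.6 Example.} Every finite poset $P$ occurs as a poset of cells. Take
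$V = P$. Draw a path $s,u,t$ for every $u \in P$, and a path $s,u,v,t$ for
every covering relation $u<v$, using separate edges of weight 1. These paths
form a flow which saturates all the edges, so the minimal cuts correspond to
the down-sets of $P$.

The smallest poset which is not series-parallel is given by $1<3$, $2<3$,
$2<4$. For maximally entangled links it has $X = c_{4}c_{3}c_{2}c_{1}$, where
the linked pairs are $\{ 1,3 \}$, $\{ 2,3 \}$, $\{ 2,4 \}$, and the other
three pairs commute.

\num{2.7 Theorem.} Consider any network, and assume (H1) and (H2). Let
$\lambda_{1} \geq \cdots \geq \lambda_{r}$ be the $r$ largest eigenvalues of
$\rho$. Then almost surely, as $N \rightarrow \infty$:

(1) the measure $r^{-1} \sum_{i=1}^{r} \delta_{r \lambda_{i}}$ converges
weakly to $\mu$;

(2) the set $\{ r \lambda_{1}, \ldots , r \lambda_{r} \}$ converges to
$\Sigma$ in the Hausdorff distance. In particular,
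$r \lambda_{1} \rightarrow \| X \|^{2}$.

\medskip

The proof occupies Sections 4--7. The second half of (H2) cannot be omitted in
(2), as the network with a single edge shows.

\head{3. Applications of Theorem 2.7}

For $0 < \theta < \infty$, $\theta \neq 1$, let
$H_{\theta} := (1- \theta )^{-1} \log \Tr \rho^{\theta}$ be the R\'enyi
entropy. Let $H_{1} := - \Tr ( \rho \log \rho )$ be the von Neumann entropy,
and $H_{\infty} := - \log \lambda_{1}$ the min-entropy.

\num{3.1 Corollary.} Under (H1) and (H2), almost surely,
\[
\log r - H_{\theta} \ \rightarrow \
\begin{cases}
( \theta -1)^{-1} \log \tau \bigl( (X^{*}X)^{\theta} \bigr)
   & \mbox{if } 0 < \theta < \infty , \ \theta \neq 1, \\
\tau \bigl( X^{*}X \log (X^{*}X) \bigr) & \mbox{if } \theta = 1, \\
\log \| X \|^{2} & \mbox{if } \theta = \infty .
\end{cases}
\]

\num{Proof.} By part (2) of the theorem, the measures in part (1) are
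eventually supported in a fixed compact set. Hence the integrals of
$x^{\theta}$ and of $x \log x$ converge. The case $\theta = \infty$ is
contained in part (2). {\bf QED}

\num{3.2 Corollary.} For maximally entangled links, the limit of
$\log r - H_{\infty}$ lies between $\log | \Min |$ and $2 \log | \Min |$.

\num{Proof.} For $n=2$ and $\gamma$ the transposition, the terms of (2.2) are
indexed by the cuts. Since the expected moments converge to those of $\mu$
(Proposition 6.5 below), the first two moments of $\mu$ are $1$ and
$| \Min |$. So $\| X \|^{2} \geq | \Min |$. On the other hand, Lemma 4.4 below
writes $X$ as a sum of $| \Min |$ contractions. {\bf QED}

\num{3.3 Remark.} Both coefficients are optimal. For a path with $m$ interior
vertices and equal weights, $| \Min | = m+1$ and $\mu$ is a Fuss--Catalan law,
so that $\| X \|^{2} = (m+1)^{m+1}/m^{m} < e | \Min |$. For $m$ parallel paths
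with one interior vertex each, $| \Min | = 2^{m}$ and $\| X \|^{2} = 4^{m}$.

\head{4. Systems of creation operators indexed by minimal cuts}

\num{4.1 Notations.} In Sections 4--6 we consider the {\em discrete case}:
each $\nu_{e}$ has a finite support $J_{e}$, and $y_{e}$ takes its values in
$J_{e}$. The elements of $J_{e}$ are called {\em colours}, and
$p_{e}(j) := \nu_{e}( \{ j \} ) > 0$.

For $E' \subset E$ let $\D (E')$ be the algebra of functions on
$\prod_{e \in E'} J_{e}$. We write $\nu$ for the product state on it, and
$y_{E'} \in \D (E')$ for the product of the coordinates.

\num{4.2 Definition.} A {\em cut system} consists of Hilbert spaces $\K_{S}$
($S \in \Min$), each with a unital $*$-representation of $\D ( \partial S)$,
and of bounded operators $u_{\alpha} : \K_{S} \rightarrow \K_{S'}$, one for
each step $\alpha = (S,S')$. They are required to satisfy:

(C1) $u_{\alpha} g = g u_{\alpha}$ for
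$g \in \D ( \partial S \cap \partial S')$, and
$u_{\alpha}^{*} g u_{\alpha} = \nu ( g \, y_{\new ( \alpha )}^{2} ) \cdot 1$
for $g \in \D ( \new ( \alpha ))$.

(C2) If two steps $\alpha , \beta$ ending at $S$ collide, then
$u_{\alpha}^{*} g u_{\beta} = 0$ for all $g \in \D ( \partial S)$.

(C3) If two different steps $\alpha , \beta$ with the same end do not collide,
then $u_{\alpha}^{*} u_{\beta} = u_{\beta '} u_{\alpha '}^{*}$.

A vector $\xi \in \K_{S}$ is a {\em vacuum} if $u_{\alpha}^{*} g \xi = 0$ for
all $g \in \D ( \partial S)$ and all steps $\alpha$ ending at $S$. A
{\em word} is a formal composable product of symbols $u_{\alpha}$,
$u_{\alpha}^{*}$ and $g$; it can be evaluated in any cut system. The system is
{\em pure} if the vectors obtained by applying words to vacua span a dense
subspace of every $\K_{S}$.

For each $S \in \Min$ we fix a chain of steps going up from $S$ to $S_{+}$,
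and a chain going down from $S$ to $S_{-}$. Let $U_{S}^{+}$ and $U_{S}^{-}$ be
the products of the $u_{\alpha}$ along these chains. We put
\begin{equation}
Z \ := \ \sum_{S \in \Min} U_{S}^{+} \, y_{\partial S} \, (U_{S}^{-})^{*}
\ : \ \K_{S_{-}} \rightarrow \K_{S_{+}} .
\tag{4.1}
\end{equation}

\num{4.3 Lemma.} In the framework of Definition 2.4, put $\K_{S} := \Hi$ for
all $S$, and let $\D ( \partial S)$ act by functions of the $Y_{e}$. Put
\[
u_{\alpha} := y_{\new ( \alpha )} \, a_{C_{\alpha}}
\ \mbox{ if $\alpha$ goes up,} \qquad
u_{\alpha} := y_{\new ( \alpha )} \, b_{C_{\alpha}}
\ \mbox{ if $\alpha$ goes down.}
\]
This is a cut system, which we call the {\em model}. For
$g \in \D ( \partial S)$, the vector $g \Omega \in \K_{S}$ is a vacuum, and
$\langle \Omega , g \Omega \rangle = \nu (g)$.

\num{Proof.} Let $\ell_{C}$ stand for $a_{C}$ or $b_{C}$. It is an isometry,
and $q_{C} \ell_{C} = \ell_{C}$. For a set $E'$ of critical edges, the
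projection $Q := \prod_{e \in E'} (1-q_{e})$ satisfies
\[
QgQ = \nu (g) Q \ \ \mbox{ for } g \in \D (E'), \qquad Q \Omega = \Omega .
\]
If all the edges of $E'$ touch $C$, then (G2) also gives
$Q \ell_{C} = \ell_{C}$. The formula for $\langle \Omega , g \Omega \rangle$
and the second half of (C1) follow. The first half of (C1) and the relation
(C3) follow from (G1).

Let now $g$ be a product of functions of single variables $Y_{e}$, and let
$C,C'$ be linked cells. In $\ell_{C'}^{*} g \ell_{C}$, a factor whose edge
misses $C$ or $C'$ can be moved outside. The remaining factors can be replaced
by their means, by inserting $Q$ on both sides. Since $q_{C'} q_{C} = 0$, we
get
\begin{equation}
\ell_{C'}^{*} \, g \, \ell_{C} \ = \ 0 ,
\tag{4.2}
\end{equation}
which gives (C2). In the same way $\ell_{C}^{*} g \Omega = 0$ reduces to
$\ell_{C}^{*} \Omega = 0$. {\bf QED}

\num{4.4 Lemma.} In the model, $Z = X$.

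\num{Proof.} Expand $X$ by using $c_{C} = a_{C} + b_{C}^{*}$. The terms are
indexed by the set $I$ of cells at which $b_{C}^{*}$ is chosen. By (G1), each
term may be written along any linear extension of $\Lambda$.

Suppose that $I$ is not a down-set. Then there is a covering relation $C<C'$
in $P$ with $C \notin I$ and $C' \in I$. The interval $[C,C']$ of $\Lambda$
consists of $C$, $C'$ and the edges from $C$ to $C'$. It appears consecutively
in some linear extension: list first the elements which are not $\geq C$, then
the interval, then the rest. So the term vanishes by (4.2).

Suppose that $I$ is the down-set corresponding to $S \in \Min$. List first the
cells of $I$, each immediately preceded by the edges which enter it. Then list
$\partial S$. Then list the other cells, each immediately followed by the
edges which leave it. If the cells are ordered according to the two fixed
chains, this is a linear extension, and it displays the term as
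$U_{S}^{+} y_{\partial S} (U_{S}^{-})^{*}$. {\bf QED}

\num{4.5 Proposition.} Consider any cut system.

(1) If $\xi \in \K_{S_{-}}$ is a vacuum with
$\langle \xi , g \xi \rangle = \nu (g)$ for all $g \in \D ( \partial S_{-})$,
then the spectral measure of $Z^{*}Z$ at $\xi$ is $\mu$.

(2) If the system is pure, then $\spec (Z^{*}Z) \subset \Sigma$.

\num{Proof.} We claim that for every word $W$ from $S$ to $S$ there is
$g_{W} \in \D ( \partial S)$, {\em independent of the system}, such that
\begin{equation}
\langle \xi , W \xi \rangle \ = \ \langle \xi , g_{W} \xi \rangle
\qquad \mbox{for every vacuum } \xi \in \K_{S} .
\tag{4.3}
\end{equation}
We use induction on the number of pairs in $W$ formed by a $u^{*}$ and a $u$
somewhere to its right. Suppose there is no such pair. Then either $W$ is in
$\D ( \partial S)$, or it ends with some $u_{\alpha}^{*}g$, or it begins with
some $gu_{\alpha}$. In the last two cases we take $g_{W} = 0$.

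Otherwise $W$ contains a segment $u_{\alpha}^{*} g u_{\beta}$, and we may
assume that $g$ is a product of functions of single coordinates. If
$\alpha = \beta$, then (C1) replaces the segment by a function. If the steps
collide, the segment is zero. In the remaining case write $g = g'g''$, where
$g'$ collects the coordinates in $\new ( \beta )$. By (C1) and (C3),
\[
u_{\alpha}^{*} g u_{\beta} \ = \ g' u_{\alpha}^{*} u_{\beta} g''
\ = \ g' u_{\beta '} u_{\alpha '}^{*} g'' .
\]
The number of pairs has decreased in every case, and (4.3) follows.

For (1), apply (4.3) to the words which make up $(Z^{*}Z)^{k}$, once with
$\xi$ and once with the vacuum $\Omega$ of the model. By Lemma 4.4 we get
$\langle \xi , (Z^{*}Z)^{k} \xi \rangle = \tau ((X^{*}X)^{k})$.

For (2), let $\xi \in \K_{S}$ be a vacuum and let $W$ be a word from $S$ to
$S_{-}$. Let $1_{j}$ run through the minimal projections of
$\D ( \partial S)$. For a polynomial $h$, apply (4.3) to $W^{*}h(Z^{*}Z)W$,
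with the vacuum $\xi$ and with the vacua $1_{j} \Omega$ of the model. This
gives
\[
\langle W \xi , h(Z^{*}Z) W \xi \rangle \ = \ \sum_{j}
\frac{\| 1_{j} \xi \|^{2}}{\nu (1_{j})} \,
\langle W 1_{j} \Omega , \, h(X^{*}X) \, W 1_{j} \Omega \rangle .
\]
So the spectral measure of $Z^{*}Z$ at $W \xi$ is a positive combination of
spectral measures of $X^{*}X$, and is carried by $\Sigma$. The spectral
projection of $Z^{*}Z$ for the complement of $\Sigma$ thus kills all the
vectors $W \xi$. By purity it is zero. {\bf QED}

\head{5. The cut system of diagrams}

\num{5.1 Definition.} Let $S$ be any cut. An {\em $S$-diagram} has a finite
set of {\em nodes}, each with a type $(v,+)$ or $(v,-)$, where $v \in V$. It
has {\em slots}, labelled by edges:

-- a node of type $(v, \pm )$ has one slot for each $e \in E_{v}$;

-- there is one {\em front} slot for each $e \in \partial S$;

-- there is one {\em back} slot for each $e \in E_{s}$.

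\noindent
The slots are partitioned into pairs, called {\em strands}. The two slots of a
strand have the same label $e$, and the strand has a colour in $J_{e}$. There
is no further restriction on the pairing. Diagrams which differ only by a
renaming of the nodes are identified.

Let $\K_{S}$ be the Hilbert space which has the $S$-diagrams as an orthonormal
basis. A function $g \in \D ( \partial S)$ multiplies a diagram by the value
of $g$ at the colours of the strands which end at the front.

\num{5.2 Attaching a region.} Let $S,S'$ be cuts, one contained in the other,
and put $W := S \triangle S'$. From an $S$-diagram $\Gamma$ we build an
$S'$-diagram as follows. We add one node for each $v \in W$, with sign $+$ if
$S \subset S'$ and sign $-$ otherwise. The edges touching $W$ are of three
kinds.

-- If $e \in \partial S \setminus \partial S'$, then the front slot $e$ of
$\Gamma$ becomes the slot $e$ of the new node at the end of $e$ in $W$.

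-- If both ends of $e$ are in $W$, then a new strand joins the slots $e$ of
the two new nodes.

-- If $e \in \partial S' \setminus \partial S$, then a new strand joins the
slot $e$ of the new node to a new front slot.

\noindent
Let $\Gamma^{j}$ be the result, where $j = (j_{e})$ lists the colours given to
the new strands. We put
\begin{equation}
u_{S,S'} \, \Gamma \ := \ \sum_{j}
\Bigl( \prod_{e} j_{e} \, p_{e}(j_{e})^{1/2} \Bigr) \, \Gamma^{j} ,
\tag{5.1}
\end{equation}
the product being over the new strands. Attaching a region in two stages gives
the same result as attaching it at once:
\begin{equation}
u_{S',S''} \, u_{S,S'} = u_{S,S''} \qquad
\mbox{if } S \subset S' \subset S'' \mbox{ or } S \supset S' \supset S'' .
\tag{5.2}
\end{equation}

Suppose that $(S,S')$ is anchored. Then the new nodes of $\Gamma^{j}$ can be
recognized. One starts at the front slots in
$\partial S' \setminus \partial S$, and then follows the strands labelled by
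edges inside $W$. Hence $( \Gamma , j) \mapsto \Gamma^{j}$ is injective. Since
$\sum_{j} j^{2} p_{e}(j) = 1$, the operator $u_{S,S'}$ is then an isometry.

\num{5.3 Proposition.} The spaces $\K_{S}$, $S \in \Min$, together with the
operators (5.1) for the steps, form a pure cut system.

\num{Proof.} Steps are anchored, so (C1) follows from (5.1) and the
injectivity just observed.

Suppose that $\alpha$ and $\beta$ collide along an edge $e$. In the diagrams
produced by one of the two steps, the front slot $e$ is paired with a slot of
a $+$ node. In those produced by the other, it is paired with a slot of a $-$
node. This gives (C2).

Suppose that $\alpha = (S_{1},S)$ and $\beta = (S_{2},S)$ do not collide. Let
$\Gamma_{1}$ be an $S_{1}$-diagram and $\Gamma_{2}$ an $S_{2}$-diagram. A
contribution to
$\langle u_{\alpha} \Gamma_{1}, u_{\beta} \Gamma_{2} \rangle$ comes from a
diagram $\Gamma$ which is obtained both by attaching $C_{\alpha}$ to
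$\Gamma_{1}$ and by attaching $C_{\beta}$ to $\Gamma_{2}$. No edge touches
both cells, so the two attachments concern disjoint sets of nodes and of
labels. We can therefore undo both of them. This gives an $S_{0}$-diagram
$\Gamma_{0}$, from which $\Gamma_{1}$ is obtained by the step $\beta '$ and
$\Gamma_{2}$ by the step $\alpha '$. Conversely, from such a $\Gamma_{0}$ we
recover $\Gamma$ by performing both attachments, with the colours found in
$\Gamma_{1}$ and $\Gamma_{2}$. The coefficients (5.1) agree under this
correspondence. Hence
$\langle u_{\alpha} \Gamma_{1}, u_{\beta} \Gamma_{2} \rangle =
\langle u_{\beta '}^{*} \Gamma_{1}, u_{\alpha '}^{*} \Gamma_{2} \rangle$,
which is (C3).

Finally, the spaces are graded by the number of nodes, with finite-dimensional
homogeneous parts. The functions $g$ preserve the degree, and $u_{\alpha}$
raises it by $|C_{\alpha}| \geq 1$. A homogeneous vector which is orthogonal
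to the ranges of all the $gu_{\alpha}$ is a vacuum. Purity follows by
induction on the degree. {\bf QED}

\num{5.4 Corollary.} Define $L : \K_{S_{s}} \rightarrow \K_{S_{t}}$ by
\begin{equation}
L \ := \ \sum_{S \in \Min} u_{S,S_{t}} \, y_{\partial S} \, u_{S,S_{s}}^{*} .
\tag{5.3}
\end{equation}
Put $\Sigma ' := \Sigma$ if $S_{s}$ is a minimal cut, and
$\Sigma ' := \Sigma \cup \{ 0 \}$ otherwise. Then
$\spec (L^{*}L) \subset \Sigma '$.

\num{Proof.} By (5.2),
\begin{equation}
L \ = \ u_{S_{+},S_{t}} \, Z \, u_{S_{-},S_{s}}^{*} .
\tag{5.4}
\end{equation}
The operators $u_{S_{+},S_{t}}$ and $u_{S_{-},S_{s}}$ are isometries, by Lemma
1.4. The second one is the identity if $S_{s}$ is minimal. Now apply
Propositions 5.3 and 4.5(2). {\bf QED}

\head{6. Wick's formula as a transfer operator}

\num{6.1 Notations.} For centered jointly Gaussian complex variables, the Wick
product $:\!z_{1} \cdots z_{n}\!:$ is symmetric in its arguments. It equals 1
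for $n=0$, has mean zero for $n \geq 1$, and satisfies
\begin{equation}
z \, \cdot :\!z_{1} \cdots z_{n}\!: \ \ = \ \ :\!z z_{1} \cdots z_{n}\!:
\ + \ \sum_{k=1}^{n} \Ex (zz_{k})
:\!z_{1} \cdots z_{k-1} z_{k+1} \cdots z_{n}\!:
\tag{6.1}
\end{equation}
(see \cite{J}, Chapter 3).

Let $D_{e,j}$ be the number of indices $i$ with $y_{e}(i) = j$, and put
$p_{e}^{N}(j) := D_{e,j}/D_{e}$. Then $p_{e}^{N}(j) \rightarrow p_{e}(j) > 0$.
We take $N$ so large that all the $D_{e,j}$ are positive.

To a diagram $\Gamma$ we attach a random matrix $M( \Gamma )$. A row is a
choice of indices at the front slots, and a column is a choice of indices at
the back slots. To compute an entry, give to each strand of label $e$ and
colour $j$ an index $i$ with $y_{e}(i) = j$, in agreement with the row and the
column. A node of type $(v,+)$ then determines an entry of $g_{v}$, and a node
of type $(v,-)$ determines an entry of $\overline{g_{v}}$. Take the Wick
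product of these entries, sum over all the choices of indices, and multiply by
$D_{e,j}^{-1/2}$ for every strand. We extend $M$ linearly to finite
combinations of diagrams.

\num{6.2 Moves.} Let $\Gamma$ be an $S_{s}$-diagram. A {\em move} from
$\Gamma$ starts with the choice of a cut $S$, not necessarily minimal, and of
a {\em partner} node of type $(v,-)$ in $\Gamma$ for every
$v \in S \setminus \{ s \}$. The partner of $s$ is the front of $\Gamma$. The
partners are removed. A node of type $(v,+)$ is created for each
$v \in V \setminus S$, and a new front is created for $t$. Each edge $e$ is
then treated as follows, and contributes a factor $f_{e}$.

(a) {\em No end of $e$ is in $S$.} A new strand joins the two new slots $e$.
Its colour $j$ is chosen as part of the move, and
$f_{e} := j \, p_{e}^{N}(j)^{1/2}$.

(b) {\em One end of $e$ is in $S$.} The new slot $e$ takes the place of the
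slot $e$ of the partner. If its strand has colour $j$, then
$f_{e} := j \, D_{e}^{-1/2}$.

(c) {\em Both ends are in $S$, and the slots $e$ of the two partners form a
strand,} of colour $j$. This strand is deleted, and
$f_{e} := j \, p_{e}^{N}(j)^{1/2}$.

(d) {\em Both ends are in $S$, and these two slots lie on different strands.}
The move is allowed only if the two strands have the same colour $j$. They are
merged into one strand, and $f_{e} := j \, (D_{e}D_{e,j})^{-1/2}$.

\noindent
The outcome is an $S_{t}$-diagram, and the {\em weight} of the move is
$N^{F/2} \prod_{e} f_{e}$. Let $L_{N} \Gamma$ be the sum of the outcomes of
all the moves from $\Gamma$, multiplied by their weights. We define $L_{N}'$,
from $S_{t}$-diagrams to $S_{s}$-diagrams, in the same way, after exchanging
$s$ with $t$, $S$ with its complement, and $+$ with $-$.

\num{6.3 Lemma.} We have $T \, M( \Gamma ) = M(L_{N} \Gamma )$ for
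$S_{s}$-diagrams, and $T^{*} M( \Gamma ) = M(L_{N}' \Gamma )$ for
$S_{t}$-diagrams.

\num{Proof.} A summand of (2.1) contains one entry of each $g_{v}$. We apply
(6.1) to these entries in turn. They are independent, so they do not contract
with each other. Each of them either joins the Wick product or is contracted
with a node of type $(v,-)$. A contraction identifies the indices at $v$ with
the indices at that node. The matrix product does the same for $s$ and the
front. So the terms correspond to the choices of $S$ and of the partners.

It remains to follow the index $i_{e}$, separately for each edge. In all
cases, (2.1) contributes $j D_{e}^{-1/2}$. In case (a), the normalization of
the new strand is compensated by $D_{e,j}^{1/2}$. In case (b) there is nothing
more. In case (c), the free sum over the index gives $D_{e,j}$, and the
normalization of the deleted strand gives $D_{e,j}^{-1/2}$. In case (d) the
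two indices are identified, and one factor $D_{e,j}^{-1/2}$ is left over.
These are the factors $f_{e}$. The proof for $T^{*}$ is the same. {\bf QED}

\num{6.4 Lemma.} There are constants $K, \eta > 0$ and numbers
$\varepsilon_{N} \rightarrow 0$ such that, for every $n$, the restrictions of
$L_{N} - L$ and $L_{N}' - L^{*}$ to the span of the diagrams with at most $n$
nodes have norms at most
\begin{equation}
\varepsilon_{N} \ + \ K (n+1)^{K} N^{- \eta} .
\tag{6.2}
\end{equation}

\num{Proof.} Call a move {\em principal} if $S$ is minimal and case (d) does
not occur. Fix $S \in \Min$. Case (d) is absent exactly when the partners
exhibit $\Gamma$ as the result of attaching $S \setminus \{ s \}$ to an
$S$-diagram. Since $(S,S_{s})$ is anchored, there is at most one such choice
of partners. Comparing the weights with (5.1), we find that the principal
moves add up to
\[
\sum_{S \in \Min}
\Bigl( \frac{N^{F}}{\prod_{e \in \partial S} D_{e}} \Bigr)^{1/2}
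u^{N}_{S,S_{t}} \, y_{\partial S} \, (u^{N}_{S,S_{s}})^{*} .
\]
Here $u^{N}$ is defined by (5.1), with $p^{N}$ in place of $p$. The scalar
factors tend to 1. For an anchored pair, the injectivity of
$( \Gamma ,j) \mapsto \Gamma^{j}$ shows that $\| u^{N} - u \|$ is the
Euclidean distance between two finite lists of coefficients, and this tends to
0. So the sum converges to $L$ in norm, on the whole space.

Any other move either uses a cut with $w( \partial S) > F$ or has a factor of
type (d). Its weight is therefore $O(N^{- \eta})$, where $\eta$ is the least
of the numbers $w_{e}$ and $(w( \partial S) - F)/2$, $S \notin \Min$. From a
diagram with at most $n$ nodes there are $O((n+1)^{|V|})$ moves.

Conversely, a diagram can be reconstructed from the outcome of a move and the
following data: the cut $S$; the list of the created nodes; the colour of each
deleted strand; and each merged strand, with an ordering of its two ends. So a
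given outcome arises from $O((n+1)^{|V|+|E|})$ diagrams with at most $n$
nodes.

The matrix formed by the non-principal moves thus has entries of size
$O((n+1)^{|V|} N^{- \eta})$, and it has $O((n+1)^{|V|+|E|})$ non-zero entries
in each row and in each column. The Schur test gives (6.2). The same argument
applies to $L_{N}'$, whose principal part is the adjoint of that of $L_{N}$.
{\bf QED}

\num{6.5 Proposition.} Put $d_{s} := \prod_{e \in E_{s}} D_{e}$. There is a
unit vector $\omega_{N} \in \K_{S_{s}}$, supported on diagrams without nodes,
such that for every polynomial $h$
\begin{equation}
\Ex \Tr h(T^{*}T) \ = \ d_{s} \,
\langle \omega_{N}, \, h(L_{N}'L_{N}) \, \omega_{N} \rangle .
\tag{6.3}
\end{equation}
Moreover, $N^{-F} \, \Ex \Tr (T^{*}T)^{k} \rightarrow \int x^{k} d \mu (x)$
for every $k \geq 1$.

\num{Proof.} For a cut $S$, let $\Theta_{S}(j)$ be the $S$-diagram which
copies the part of the network on the side of $S$. It has one $+$ node for
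each $v \in S \setminus \{ s \}$, and one strand, of colour $j_{e}$, for each
edge $e$ touching $S$. An end at $s$ is sent to the back, and an end outside
$S$ is sent to the front. Put
\[
\omega_{N} := \sum_{j} \prod_{e \in E_{s}} p_{e}^{N}(j_{e})^{1/2} \
\Theta_{S_{s}}(j), \qquad
\zeta_{N} := \sum_{j} \prod_{e \in E} j_{e} \, p_{e}^{N}(j_{e})^{1/2} \
\Theta_{S_{t}}(j) .
\]
The matrix $d_{s}^{1/2} M( \omega_{N} )$ is the identity. Non-empty Wick
products have mean zero, so
$\Ex \Tr M( \Gamma ) = d_{s}^{1/2} \langle \omega_{N}, \Gamma \rangle$ for
every $S_{s}$-diagram $\Gamma$. Together with Lemma 6.3, this proves (6.3).

A move from a diagram without nodes must use $S = S_{s}$. Hence
$L_{N} \omega_{N} = (N^{F}/d_{s})^{1/2} \zeta_{N}$. Similarly, a move of
$L_{N}'$ whose outcome has no nodes must use $S = S_{s}$, and it must start
from a diagram whose nodes are one of each type $(v,+)$. Such a diagram has
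exactly two slots of each label, so it is one of the $\Theta_{S_{t}}(j)$.
Hence $\langle \omega_{N}, L_{N}' \Gamma \rangle =
(N^{F}/d_{s})^{1/2} \langle \zeta_{N}, \Gamma \rangle$ for all $\Gamma$. Put
$\zeta := \lim \zeta_{N}$. By (6.3) and Lemma 6.4,
\[
N^{-F} \, \Ex \Tr (T^{*}T)^{k} \ = \
\langle \zeta_{N}, (L_{N}L_{N}')^{k-1} \zeta_{N} \rangle
\ \rightarrow \ \langle \zeta , (LL^{*})^{k-1} \zeta \rangle .
\]

To identify the limit, consider
\[
\xi \ := \ \sum_{j} \ \prod_{e \in \partial S_{-}} p_{e}(j_{e})^{1/2}
\prod_{e \ {\rm inside} \ S_{-}} j_{e} \, p_{e}(j_{e})^{1/2} \
\Theta_{S_{-}}(j) .
\]
All the steps ending at $S_{-}$ go down, and $\xi$ involves no $-$ nodes. So
$\xi$ is a vacuum, and clearly $\langle \xi , g \xi \rangle = \nu (g)$. Only
the term $S = S_{-}$ of (4.1) acts on $\xi$. Therefore
\[
u_{S_{+},S_{t}} Z \xi \ = \ u_{S_{-},S_{t}} \, y_{\partial S_{-}} \xi
\ = \ \zeta .
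\]
By (5.4), the limit above equals $\langle \xi , (Z^{*}Z)^{k} \xi \rangle$.
This is the $k$-th moment of $\mu$, by Proposition 4.5(1). {\bf QED}

\head{7. Proof of Theorem 2.7}

Let $x_{1} \geq x_{2} \geq \cdots$ be the eigenvalues of $T^{*}T$. We first
prove that, almost surely:

(A) $r^{-1} \sum_{i \leq r} x_{i}^{k} \rightarrow \int x^{k} d \mu$ for every
$k \geq 1$;

(B) $\max_{i} \operatorname{dist} (x_{i}, \Sigma ') \rightarrow 0$, where
$\Sigma '$ is as in Corollary 5.4.

\num{7.1 Lemma.} (A) holds in the discrete case.

\num{Proof.} The expectations converge by Proposition 6.5. We estimate the
variance by the usual flow argument (cf.\ \cite{H}, \cite{FLN}). Use (2.2)
with $n=2k$, where $\gamma$ has two cycles of length $k$. Let $| \pi |$ be $n$
minus the number of cycles of $\pi$, so that $| \pi^{-1} \pi ' |$ is a metric
on permutations. The term of (2.2) indexed by $( \sigma_{v} )$ is
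$O(N^{nF - \Phi})$, where
\[
\Phi \ := \ \sum_{e = uv} w_{e} \, | \sigma_{u}^{-1} \sigma_{v} | .
\]
Extract from the maximal flow a family of paths from $s$ to $t$, with positive
weights of sum $F$, which load each edge $e$ by at most $w_{e}$. The triangle
inequality along these paths gives $\Phi \geq F | \gamma | = F(n-2)$.

Suppose that equality holds. Then
$| \sigma_{v} | + | \sigma_{v}^{-1} \gamma | = | \gamma |$ at every vertex on
a path, and this forces $\sigma_{v}$ to preserve the two cycles of $\gamma$.
Also $\sigma_{u} = \sigma_{v}$ on every edge which is on no path. Since the
network is connected, all the $\sigma_{v}$ preserve the two cycles.

The terms in which all the $\sigma_{v}$ preserve the two cycles add up to
$( \Ex \Tr (T^{*}T)^{k} )^{2}$. The finitely many other terms have
$\Phi > F(n-2)$. So the variance of $N^{-F} \Tr (T^{*}T)^{k}$ is
$O(N^{- \eta '})$ for some $\eta ' > 0$. For a Gaussian polynomial of fixed
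degree, every $L^{p}$-norm with $p < \infty$ is bounded by a constant times
the $L^{2}$-norm (\cite{J}, Chapter 5). Markov's inequality with a large $p$
and the Borel--Cantelli lemma now give (A). {\bf QED}

\num{7.2 Lemma.} (B) holds in the discrete case.

\num{Proof.} Fix a real polynomial $h$, and put
$m := \lceil ( \log N)^{2} \rceil$. Each of $L_{N}, L_{N}', L, L^{*}$ adds at
most $|V|$ nodes to a diagram. So the computation of
$h(L_{N}'L_{N})^{2m} \omega_{N}$ involves only diagrams with $O(m)$ nodes. For
$n = O(m)$ the bound (6.2) tends to 0. Hence, on the span of these diagrams,
$h(L_{N}'L_{N})$ differs from $h(L^{*}L)$ by $o(1)$ in norm. From (6.3) and
Corollary 5.4 we obtain
\begin{equation}
\Ex \Tr h(T^{*}T)^{2m} \ \leq \
d_{s} \Bigl( \max_{\Sigma '} |h| + o(1) \Bigr)^{2m} .
\tag{7.1}
\end{equation}

Given $\varepsilon > 0$, choose $h$ with $|h| \leq 1$ on $\Sigma '$, and with
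$h \geq 2$ at all real points whose distance from $\Sigma '$ is at least
$\varepsilon$. (Take the square of a Weierstrass approximation on a large
interval, and add a high even power of a small multiple of $x$.) By (7.1), the
probability that some $x_{i}$ is at distance at least $\varepsilon$ from
$\Sigma '$ is at most $d_{s}(1/2 + o(1))^{2m}$. This is summable in $N$,
because $d_{s}$ grows polynomially. {\bf QED}

\num{7.3 Lemma.} Let $T(z)$ be the matrix (2.1), with the $y_{e}$ replaced by
real non-random functions $z_{e}$ which may depend on $N$. If
$|z_{e}| \leq K_{e}$ for all large $N$, then almost surely
$\limsup \| T(z) \| \leq | \Min | \prod_{e} K_{e}$.

\num{Proof.} All the terms of (2.2) are non-negative, and they increase with
the functions $z_{e}^{2}$. So $\Ex \Tr (T(z)^{*}T(z))^{2m}$ is at most
$\prod_{e} K_{e}^{4m}$ times its value for maximally entangled links. For such
links, Lemma 4.4 gives $\| X \| \leq | \Min |$. Now use (7.1) with $h(x) = x$,
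Markov's inequality and the Borel--Cantelli lemma. {\bf QED}

\num{7.4 Lemma.} (A) and (B) hold under (H1) and (H2).

\num{Proof.} Let $\delta > 0$ be small. For each $e$, divide the line into
half-open intervals of length $\delta$ whose endpoints are not atoms of
$\nu_{e}$. Choose a point of $\supp \nu_{e}$ in every interval of positive
measure. Let $\phi_{e}$ send each interval to the point chosen in a nearest
interval of positive measure, and put
$\psi_{e} := \phi_{e} / \| \phi_{e} \|_{L^{2}( \nu_{e} )}$. Then
$\psi_{e}(x) - x = O( \delta )$, uniformly for $x$ within $\delta$ of
$\supp \nu_{e}$.

The functions $\psi_{e} \circ y_{e}$ satisfy (H2) and fall under the discrete
case. Let $T_{\delta}$ be their matrix, built from the same Gaussians. Their
limit operator $X_{\delta}$ can be realized by replacing each $Y_{e}$ in $X$
with $\psi_{e}(Y_{e})$. Thus $\| X - X_{\delta} \| = O( \delta )$.

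By (H2), $| \psi_{e} \circ y_{e} - y_{e} | = O( \delta )$ for large $N$. The
matrix (2.1) is linear in each $y_{e}$. Changing one edge at a time and using
Lemma 7.3, we find that almost surely $\limsup \| T \|$ is bounded by a
constant, and $\limsup \| T - T_{\delta} \| = O( \delta )$.

A selfadjoint perturbation moves the ordered eigenvalues of a matrix, and the
spectrum of an operator, by at most its norm. So (A) and (B) for $T_{\delta}$
give the same statements for $T$, up to errors $O( \delta )$. Let $\delta$
tend to 0 along a sequence. {\bf QED}

\num{Proof of Theorem 2.7.} The first moment of $\mu$ is 1. This follows from
(2.2) with $n=1$ and Proposition 6.5 in the discrete case, and then in general
by the approximation in Lemma 7.4. So (A) gives
$\Tr (TT^{*})/r \rightarrow 1$. Since the $x_{i}$ stay bounded,
$r \lambda_{i} - x_{i} \rightarrow 0$ uniformly in $i \leq r$.

The measure $\mu$ has compact support, so (A) implies part (1). It follows
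from (1) that every point of $\Sigma$ is approached by the numbers
$r \lambda_{i}$. If $0 \in \Sigma$, then (B) completes the proof of (2).

Suppose that $0 \notin \Sigma$. In view of (B), it remains to show that
$\liminf x_{r} > 0$. In a finite von Neumann algebra, a left invertible
element is invertible. So $X$ is invertible, and so are all its factors. A
circular element is not invertible. Hence there are no cells, there is a
unique minimal cut $S$, and $0 \notin \supp \nu_{e}$ for $e \in \partial S$.
For large $N$ we have $r = \prod_{e \in \partial S} D_{e}$, and
\[
T \ = \ (r/N^{F})^{1/2} \ T_{2} \,
\Bigl( \bigotimes_{e \in \partial S} y_{e} \Bigr) \, T_{1} .
\]
Here $T_{2}$ is the matrix of the network obtained by collapsing $S$ to $s$,
and $T_{1}$ is the matrix of the network obtained by collapsing the complement
of $S$ to $t$. In both of them the links on $\partial S$ are taken to be
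maximally entangled.

In the network of $T_{2}$ the only minimal cut is $\{ s \}$, so its set
$\Sigma '$ is $\{ 1 \}$. By (B), $\| T_{2}^{*}T_{2} - I_{r} \| \rightarrow 0$
almost surely. Exchanging $s$ and $t$, we get
$\| T_{1}T_{1}^{*} - I_{r} \| \rightarrow 0$ in the same way. By (H2), the
middle factor is bounded below by a positive constant for large $N$. Therefore
$\liminf x_{r} > 0$. {\bf QED}

\begin{thebibliography}{99}

\bibitem{BLNH} A.S. Bandeira, K. Lucca, P. Nizi\'c-Nikolac, R. van Handel.
Matrix chaos inequalities and chaos of combinatorial type, Proceedings of STOC
2025.

\bibitem{CF} M. Caspers, P. Fima. Graph products of operator algebras,
J. Noncommut. Geom. 11 (2017), 367--411.

\bibitem{CC} I. Charlesworth, B. Collins. Matrix models for
$\varepsilon$-free independence, Arch. Math. 116 (2021).

\bibitem{CGH} C.-F. Chen, J. Garza-Vargas, R. van Handel. A new approach to
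strong convergence II. The classical ensembles, arXiv:2412.00593.

\bibitem{CLPWW} N. Cheng, C. Lancien, G. Penington, M. Walter, F. Witteveen.
Random tensor networks with nontrivial links, Ann. Henri Poincar\'e 25 (2024);
arXiv:2206.10482.

\bibitem{CNZ} B. Collins, I. Nechita, K. \.{Z}yczkowski. Random graph states,
maximal flow and Fuss--Catalan distributions, J. Phys. A 43 (2010), 275303.

\bibitem{CL} J. Crisp, M. Laca. On the Toeplitz algebras of right-angled and
finite-type Artin groups, J. Aust. Math. Soc. 72 (2002).

\bibitem{FLN} K. Fitter, F. Loulidi, I. Nechita. A max-flow approach to random
tensor networks, arXiv:2407.02559.

\bibitem{GM} M. Gu\c{t}\u{a}, H. Maassen. Generalised Brownian motion and
second quantisation, J. Funct. Anal. 191 (2002).

\bibitem{HT} U. Haagerup, S. Thorbj{\o}rnsen. A new application of random
matrices: ${\rm Ext}(C^{*}_{\rm red}(F_{2}))$ is not a group, Ann. of Math.
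162 (2005), 711--775.

\bibitem{H} M.B. Hastings. The asymptotics of quantum max-flow min-cut, Comm.
Math. Phys. 351 (2017), 387--418.

\bibitem{HNQ} P. Hayden, S. Nezami, X.-L. Qi, N. Thomas, M. Walter, Z. Yang.
Holographic duality from random tensor networks, J. High Energy Phys. 2016,
no. 11, 009.

\bibitem{HN} M. Hu, I. Nechita. Canonical partial ordering from min-cuts and
quantum entanglement in random tensor networks, arXiv:2506.23894.

\bibitem{J} S. Janson. Gaussian Hilbert spaces, Cambridge University Press,
1997.

\bibitem{KMW} D. Kunisky, C. Moore, A.S. Wein. Tensor cumulants for
statistical inference on invariant distributions, Proceedings of FOCS 2024.

\bibitem{M} W. M{\l}otkowski. $\Lambda$-free probability, Infin. Dimens. Anal.
Quantum Probab. Relat. Top. 7 (2004), 27--41.

\bibitem{N} A. Nica. $C^{*}$-algebras generated by isometries and Wiener--Hopf
operators, J. Operator Theory 27 (1992), 17--52.

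\bibitem{PQ} J.-C. Picard, M. Queyranne. On the structure of all minimum cuts
in a network and applications, Math. Programming Study 13 (1980), 8--16.

\bibitem{Sh} D. Shlyakhtenko. Random Gaussian band matrices and freeness with
amalgamation, Internat. Math. Res. Notices 1996, no. 20, 1013--1025.

\bibitem{SW} R. Speicher, J. Wysocza\'nski. Mixtures of classical and free
independence, Arch. Math. 107 (2016), 445--453.

\bibitem{VDN} D. Voiculescu, K. Dykema, A. Nica. Free random variables, CRM
Monograph Series 1, American Mathematical Society, 1992.

\end{thebibliography}

\end{document}
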